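\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\uu}{\mathfrak u}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\widehat h}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Broadcast and percolation times in mobile hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kiwi, Linker and Mitsche introduced a random hyperbolic graph whose vertices diffuse. They asked how long it takes to broadcast a message in it, and how long a vertex needs to join the giant component. We answer both questions. Let $2\alpha+1$ be the degree exponent and let $\beta$ be the parameter of the angular motion. For $\frac12<\alpha<1$ we find the broadcast time up to a factor $1+o(1)$. It is an explicit constant times $(\log n)^{2\alpha}/\log\log n$ if $\beta\ge\frac12$, and an explicit constant times $n^{4\beta-2}\log^2n$ if $\beta<\frac12$. The worst source takes twice as long as a typical one. For $\alpha>1$, where there is no giant component, the broadcast time is $n^{\min\{1,\,4\beta-1,\,2\alpha-2\}+o(1)}$.

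For $\frac12<\alpha<1$ we also determine the tail of the percolation time. If $\beta\ge\frac12$, avoiding the giant component is, on the logarithmic scale, as unlikely as remaining isolated. If $\beta<\frac12$ it is much more likely.
\end{abstract}

\section{Introduction}

The \emph{random hyperbolic graph} of Krioukov et al.~\cite{KPKVB} is a standard model of complex networks. It is sparse and clustered, and its degrees follow a power law. Since the members of a real network move, Kiwi, Linker and Mitsche~\cite{KLM} let its vertices perform independent diffusions, as Peres et al.~\cite{PSSS} had done in Euclidean space. They found the order of the tail exponent of the time until a fixed target acquires a neighbour.

Whether a target has a neighbour can be decided one particle at a time. The use of the network for communication depends instead on its components, and on the order in which they merge and split. The corresponding quantities, the \emph{broadcast time} and the \emph{percolation time}, were left open in the last section of~\cite{KLM}, where new methods were anticipated to be needed. They are the subject of this paper.

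\subsection{The mobile hyperbolic graph model}

Fix $\alpha>\frac12$ and $\beta,\nu>0$, and let $R:=2\log(n/\nu)$. Place a Poisson number of particles, with mean $n$, independently in the hyperbolic disk of radius $R$. The angle $\theta$ of a particle is uniform, and its radius $r$ has density proportional to $\sinh(\alpha r)$. The particles move independently with generator
\[
\frac12\frac{\partial^2}{\partial r^2}+\frac{\alpha}{2\tanh(\alpha r)}\frac{\partial}{\partial r}+\frac1{2\sinh^2(\beta r)}\frac{\partial^2}{\partial\theta^2}
\]
and are reflected at $r=R$. This system is stationary and reversible. Two particles are adjacent whenever their hyperbolic distance is at most $R$.

Messages cross edges instantly and are never forgotten. Thus $u$ \emph{reaches} $v$ during $[s,s']$ if there is a \emph{journey}: particles $u=u_0,\dots,u_j=v$ and times $s\le s_1\le\dots\le s_j\le s'$ such that $u_{i-1}$ and $u_i$ are adjacent at time $s_i$. The broadcast time $T_{bc}(u)$ is the least $t$ such that $u$ reaches every particle during $[0,t]$.

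The particles with $r\le R/2$ form a clique, the \emph{core}. For $\alpha<1$ we call the component containing the core the \emph{giant component}; at a fixed time it has linear size with high probability~\cite{BFM}. Add an independent particle $Q$, which starts from the stationary distribution and moves like the others. Its detection time $T_{det}$ is the first time it has a neighbour. Its percolation time $T_{perc}$ is the first time it lies in the giant component.

\subsection{Main results}

The neighbourhood of a typical particle changes on the time scale
\[
\uu:=\min\{1,(n/\nu)^{4\beta-2}\}.
\]
For $\frac12<\alpha<1$ define
\[
\kappa:=\begin{cases}
\dfrac{2\nu}{\pi}\,\Gamma\Big(1-\dfrac1{2\alpha}\Big)\Big(\alpha^2-\dfrac\alpha2\Big)^{\frac1{2\alpha}},&\text{if }\beta\ge\frac12,\\[10pt]
\dfrac\nu\pi\sqrt{\dfrac8\pi}\,\dfrac{\alpha}{\alpha-\beta},&\text{if }\beta<\frac12.
\end{cases}
\]
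Our first result covers all degree exponents in $(2,3)$.

\begin{theorem}[broadcast with a giant component]\label{thm:bc}
Let $\frac12<\alpha<1$ and $\beta>0$, and set
\[
T_*:=\begin{cases}
\dfrac{(\kappa^{-1}\log n)^{2\alpha}}{2\alpha\log\log n},&\text{if }\beta\ge\frac12,\\[10pt]
(n/\nu)^{4\beta-2}(\kappa^{-1}\log n)^2,&\text{if }\beta<\frac12.
\end{cases}
\]
If $u$ is a uniformly chosen particle, then $T_{bc}(u)/T_*\to1$ in probability. Moreover, $\max_vT_{bc}(v)/T_*\to2$ in probability.
\end{theorem}

For $\alpha>1$ all components are sublinear~\cite{BFM}, and the message has to travel around the disk.

\begin{theorem}[broadcast without a giant component]\label{thm:sub}
Let $\alpha>1$ and $\beta>0$. With high probability, every particle $u$ satisfies
\[
T_{bc}(u)=n^{\min\{1,\,4\beta-1,\,2\alpha-2\}+o(1)}.
\]
\end{theorem}

The three exponents correspond to short edges created by radial movement, to short edges created by angular movement, and to rare long edges. Our last result concerns a single particle.

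\begin{theorem}[percolation time]\label{thm:tail}
Let $\frac12<\alpha<1$ and $t=t(n)\to\infty$.
\begin{enumerate}[(i)]
\item If $\beta\ge\frac12$ and $t\le n^{2\alpha}/\log^3n$, then both $\PP(T_{perc}>t)$ and $\PP(T_{det}>t)$ equal
\[
\exp\big(-(\kappa+o(1))(t\log t)^{\frac1{2\alpha}}\big).
\]
\item If $\beta<\frac12$, $\uu t=o(1)$ and $t=o(n^{2-2\alpha})$, then
\[
\PP(T_{perc}>\uu t)=\exp\Big(-\Theta\Big(\sqrt t\,(\log t)^{-\frac{\alpha-\beta}{1-\alpha}}\Big)\Big),
\]
whereas $\PP(T_{det}>\uu t)=\exp(-(\kappa+o(1))\sqrt t)$.
\end{enumerate}
\end{theorem}

The range in (i) is optimal up to logarithmic factors, since the disk is empty with probability $e^{-n}$. For a fixed target and $\beta>\frac12$, the tail exponent is $\Theta(t^{1/(2\alpha)})$ by~\cite{KLM}. It was suggested there that mobility of the target should speed up detection by a constant factor. By (i), the speed-up in the tail is of order $\log t$.

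\subsection{Structure and strategy of proof}

The time $T_*$ is asymptotically the longest time for which some particle remains isolated, and this gives the lower bound in Theorem~\ref{thm:bc}. For the upper bound we show that a message fails to reach the core with essentially the same probability as its source stays isolated. Reversibility then takes the message from the core to everybody.

For $\beta\ge\frac12$, a long isolation ends when the sum of the radii of two particles becomes small. One of the two is then far from the boundary. We show that such a particle lies in the giant component outside a very small set of times.

For $\beta<\frac12$ this route fails, by Theorem~\ref{thm:tail}(ii). A shortage of particles of large degree can cut off a whole region, and the message must be carried out of it by particles of small degree. We prove that maintaining a polylogarithmic gap \emph{anywhere} in a long arc, for most of the time, costs as much as isolating a particle. At the remaining times the message advances.

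Theorem~\ref{thm:sub} follows from a renormalization for the lower bound and a hierarchy of long edges for the upper bound.

\subsection{Related work}

The rigorous study of the static model began with~\cite{GPP}. Its largest component is analysed in~\cite{BFM,FM}, and our coordinates are those of~\cite{FM}. We know of no earlier bounds on the broadcast or percolation time of the mobile model.

The Euclidean model is due to van den Berg, Meester and White~\cite{BMW}. Above the percolation threshold, in dimension $d\ge2$, Peres et al.~\cite{PSSS} proved $\PP(T_{perc}>t)\le\exp(-ct/\log^{3+6/d}t)$ and deduced a broadcast time of $O(\log n(\log\log n)^{3+6/d})$. Srinivasan, Dhara and Honnappa~\cite{SDH} recently obtained bounds that differ by a factor $(\log\log n)^2$, for interacting particles on compact manifolds. Closest to our setting, Gracar and Grauer~\cite{GG} consider scale-free graphs whose vertices have fixed weights and a common diffusivity. They prove a broadcast time of $O(\log n(\log\log n)^\eps)$, and a stretched exponential bound with unspecified exponent for $T_{perc}$. In the hyperbolic model, both the weight and the diffusivity of a particle change as it moves. Spreading by contacts alone is studied in~\cite{KS,PPPU}.

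Several of our tools have known ancestors. The renewal inequality in Lemma~\ref{lem:pascal} comes from work on the Pascal principle~\cite{MOBC,BMB,DGRS}. The confinement argument in Proposition~\ref{prop:fastdet} is the one in~\cite{PSSS}. The recursion in Section~\ref{sec:sublower} is modelled on Gou\'er\'e's~\cite{Gou}. The hierarchy in Section~\ref{sec:subupper} follows Biskup~\cite{Bis} and Chatterjee and Dey~\cite{CD}. The exponent $2\alpha-2$ is the one found in~\cite{CD} for first-passage percolation on $\mathbb Z$ with independent edges of rate $|x-y|^{-2\alpha}$.

\subsection{Organization}

Section~\ref{sec:prelim} collects basic estimates. Sections~\ref{sec:slow} and~\ref{sec:fast} treat $\beta\ge\frac12$ and $\beta<\frac12$, and prove the two parts of Theorem~\ref{thm:tail}. Theorems~\ref{thm:bc} and~\ref{thm:sub} are proved in Sections~\ref{sec:bc} and~\ref{sec:sub}. Section~\ref{sec:end} lists open problems.

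\subsection{Global conventions}

Limits are taken as $n\to\infty$. Positive constants $c,C$ may change from line to line, and may depend on $\alpha,\beta,\nu$ and on parameters such as $\eps$ that are fixed before $n$. \emph{From now on time is measured in units of $\uu$}, unless we speak of original time. A \emph{slot} is a time interval $[i,i+1]$ with $i$ an integer. In Sections~\ref{sec:slow}--\ref{sec:bc} we assume $\frac12<\alpha<1$.

\section{Preliminaries}\label{sec:prelim}

A particle has \emph{height} $h:=R-r$ and \emph{position} $x:=\frac12e^{R/2}\theta$. Positions lie on a circle of length $N:=\pi e^{R/2}$, where they have intensity $\lambda:=n/N=\nu/\pi$. Distances, and lengths of edges, are henceforth measured on this circle. We rotate it so that $Q$ starts at position $0$.

\begin{lemma}\label{lem:geo}
Consider two particles of heights $h,h'$ at distance $d$.
\begin{enumerate}[(i)]
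\item If they are adjacent, then $d\le\psi(h+h')$, where $\psi(y):=e^{R/2}\arcsin(1\wedge e^{(y-R)/2})\le2e^{y/2}$.
\item If $d^2(e^{-h}+e^{-R})(e^{-h'}+e^{-R})\le1$, they are adjacent. In particular, $d\le\frac12e^{(h+h')/2}$ suffices.
\end{enumerate}
\end{lemma}
\begin{proof}
By the hyperbolic law of cosines, adjacency is equivalent to
\[
e^R\sin^2(de^{-R/2})\le e^{h+h'}\,\frac{(1-e^{-(R+r-r')})(1-e^{-(R-r+r')})}{(1-e^{-2r})(1-e^{-2r'})}.
\]
The fraction is at most $1$ if $r+r'\ge R$, and (i) is trivial otherwise. Since $r,r'\le R$, the fraction is at least $(1+e^{-r})^{-1}(1+e^{-r'})^{-1}$, which gives (ii).
\end{proof}

A position $y$ is a \emph{cut} for a set of particles during a slot if each of them stays at distance more than $2e^h$ from $y$, where $h$ is its current height. These particles do not cross $y$. No edge between them passes over $y$ either, because $2e^h+2e^{h'}>2e^{(h+h')/2}$.

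\subsection{Trajectories}

The stationary height satisfies $\PP(h>y)=e^{-\alpha y}(1-e^{-\alpha(R-y)})^2/(1-e^{-\alpha R})^2$. It is therefore dominated by, and converges to, the exponential law of rate $\alpha$. Given the height process, the displacement $Y(s):=x(s)-x(0)\in\mathbb R$ is a Brownian motion with variance rate $\sigma^2(h(s))$, where $\sigma^2(h):=\uu e^R/(4\sinh^2(\beta(R-h)))$. We have
\begin{equation}\label{eq:sigma}
\sigma^2(h)\le Ce^{(2\beta\wedge1)h}\ \text{ for }h\le R-1,\qquad
\sigma(h)=\frac{e^{\beta h}}{1-e^{-2\beta(R-h)}}\ \text{ if }\beta<\tfrac12 .
\end{equation}
We write $M$ and $\rho$ for the maxima of $h$ and $|Y|$ over $[0,t]$.

The trajectories form a Poisson process with intensity
\[
\mu(A)=\lambda\,\EE\big|\{x:(x+Y,h)\in A\}\big|,
\]
where $|\cdot|$ is length. So $A$ contains no particle with probability $e^{-\mu(A)}$. We use the Mecke formula~\cite{LP}: the expected number of particles with a given rotation invariant property is $n$ times the probability that the added particle $Q$ has it. The Cauchy--Schwarz inequality, applied to $\sum_i\mathbf 1_{A_i}$, gives
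\begin{equation}\label{eq:cs}
\mu\Big(\bigcup_iA_i\Big)\ge\Big(\sum_i\mu(A_i)\Big)^2\Big/\sum_{i,j}\mu(A_i\cap A_j).
\end{equation}

In original time, the height is driven by a Brownian motion $W$, has drift $-\frac\alpha2\coth(\alpha(R-h))$, and is reflected at $0$. Define
\[
Z(s):=W(s)-\tfrac\alpha2s,\qquad g(s):=\max_{s'\le s}\big(Z(s)-Z(s')\big),\qquad \hh(s):=\max\{\hh(0)+Z(s),g(s)\}.
\]
Both $g$ and $\hh$ are reflected Brownian motions with drift $-\frac\alpha2$. Unless stated otherwise, $\hh(0)\ge h(0)$ is exponential of rate $\alpha$, so that $\hh$ is stationary. The process $\hh$ is increasing in $\hh(0)$ and in the increments of $W$. By Harris' inequality, its increasing functionals are positively correlated.

\begin{lemma}\label{lem:height}
In original time, the following hold for $y\ge0$.
\begin{enumerate}[(i)]
\item $\PP(g(s)\ge y)=e^{-\alpha y}\,\PP\big(\max_{s'\le s}(W(s')+\frac\alpha2s')\ge y\big)\le e^{-\alpha y}$.
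\item $h(s)\le\max\{h(0)+Z(s),g(s)\}\le\hh(s)$, and $\PP(\max_{[0,s]}\hh\ge y)\le C(1+s)e^{-\alpha y}$.
\item If $g\le a\le R-1$ on $[0,s]$, then $h(s)\ge g(s)-Cse^{-2\alpha(R-a)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By time reversal $g(s)$ has the law of $\max_{[0,s]}Z$, so (i) follows from Girsanov's theorem. While $h$ exceeds $\max\{h(0)+Z,g\}$ it is not reflected and has the smaller drift, so it can never get above this process. Also $\max_{[0,1]}\hh\le\hh(0)+\max_{[0,1]}g$, and the last term has a Gaussian tail. With stationarity this gives (ii). For (iii), note that while $h<g\le a$, the process $g$ is not reflected and the two drifts differ by at most $Ce^{-2\alpha(R-a)}$.
\end{proof}

In our time units, (ii) gives
\begin{equation}\label{eq:max}
\PP(M\ge y)\le C(1+\uu t)e^{-\alpha y},\qquad \mu(M\ge R-1)\le C(1+\uu t)n^{1-2\alpha}.
\end{equation}

\subsection{Paths to the core}

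Let $\frac12<\alpha<1$ and $K:=\lceil R/2\rceil$. For each integer $0\le k\le K$, divide the circle into equal \emph{$k$-arcs} of length between $e^k/20$ and $e^k/10$. A \emph{guard} of a $k$-arc in a slot is a particle that stays in the arc, with height in $[k,k+3]$, throughout the slot.

Suppose $k$ is large. By~\eqref{eq:sigma}, a particle that starts in the middle third of the arc with height in $[k+1,k+2]$ is a guard with probability at least $c$. So the guarding trajectories have measure $\Theta(e^{(1-\alpha)k})$. Guards of $K$-arcs lie in the core, and Lemma~\ref{lem:geo}(ii) gives:
\begin{quote}
$(\ast)$ If the $k$-arcs containing $x$ are guarded for all $k_0\le k\le K$, then a particle at position $x$ and height at least $k_0$ lies in the giant component.
\end{quote}
Given $t\to\infty$, let $k^*:=\lceil\frac2{1-\alpha}\log t\rceil$. Let $\WW$ be the set of positions within distance $4e^{k^*}$ of $0$. It has length $t^{O(1)}$ and may be the whole circle.

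\begin{lemma}\label{lem:window}
With probability $1-O(e^{-t})$ both of the following hold.
\begin{enumerate}[(i)]
\item For $k^*\le k\le K$, all $k$-arcs meeting $\WW$ are guarded in all slots meeting $[0,t]$.
\item Either $T_{perc}\le t$, or $Q$ stays within distance $2e^{k^*}$ of $0$ during $[0,t]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k^*>K$ both statements are trivial. Otherwise, (i) fails with probability at most $Ct\sum_{k\ge k^*}\exp(-ce^{(1-\alpha)k})\le Cte^{-ct^2}$. Until $Q$ reaches height $k^*$, its variance rate is at most $Ce^{k^*}$. As $e^{k^*}\ge t^4$, the probability that it moves by $2e^{k^*}$ before this moment, and before time $t$, is $O(e^{-t})$. If it reaches height $k^*$ inside $\WW$, then (i) and $(\ast)$ put it in the giant component.
\end{proof}

\section{Slow angular movement}\label{sec:slow}

In this section $\beta\ge\frac12$, so $\uu=1$, and $t$ is as in Theorem~\ref{thm:tail}(i). Put
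\[
L:=(t\log t)^{\frac1{2\alpha}},\qquad H_0:=\frac{2\alpha-1}{2\alpha^2}\log t,\qquad c_0:=\alpha^2-\frac\alpha2,\qquad b:=\lceil\log^2t\rceil.
\]
Then $L=o(t)$, $L=o(n)$, and
\begin{equation}\label{eq:const}
te^{-\alpha H_0}=t^{\frac1{2\alpha}},\qquad\alpha^3tH_0=c_0L^{2\alpha},\qquad
2\lambda\int_0^\infty\big(1-e^{-c_0z^{-2\alpha}}\big)dz=\kappa .
\end{equation}
Keeping $Q$ below height $H_0$ has negligible cost. Each unit of height below $H_0$ contributes equally to the rate of detection, and this produces the factor $\log t$.

\subsection{The sum of two heights}

\begin{lemma}\label{lem:hit}
Let $(g',\hh')$ be an independent copy of $(g,\hh)$, and let $H\to\infty$.
\begin{enumerate}[(i)]
\item Uniformly in $a$, we have $\PP\big(\max_{[0,b]}(\hh'+\hh\wedge H)\ge a\big)\le(1+o(1))\alpha^3bHe^{-\alpha a}$.
\item If $a=o(b)$ and $be^{-\alpha(a-H)}\to0$, then $\PP\big(\max_{[0,b]}(g'+g\wedge H)\ge a\big)\ge(1-o(1))\alpha^3bHe^{-\alpha a}$.
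\end{enumerate}
\end{lemma}
\begin{proof}
We compare hitting probabilities with occupation times, using
\[
\int_0^\infty\PP(Z(s)+Z'(s)\ge0)\,ds=\alpha^{-2}.
\]
In each part, $\tau$ is the first time the sum in question is at least $a$, and $A$ is a large constant.

(i) The expected time in $[0,b+A]$ at which $\hh'+\hh\wedge(H+A)\ge a$ is at most
\[
(b+A)e^{-\alpha a}\,\EE e^{\alpha(\hh(0)\wedge(H+A))}=(b+A)(1+\alpha H+\alpha A)e^{-\alpha a}.
\]
Reflection only pushes upwards. So, given $\tau\le b$, the expectation of this time is at least $\int_0^A\PP(Z'(s)+Z(s)\wedge A\ge0)\,ds$. This tends to $\alpha^{-2}$ as $A\to\infty$.

(ii) Let $X$ be the time in $[0,b]$ at which $g'+g\wedge H\ge a$. By Lemma~\ref{lem:height}(i), $\PP(g(s)\ge y)=(1-o(1))e^{-\alpha y}$ uniformly for $0\le y\le a$ and $s\ge\sqrt{ab}$. Hence $\EE X\ge(1-o(1))\alpha bHe^{-\alpha a}$.

Let tildes denote the processes built from the increments after $\tau$. Then $g(\tau+s)=\max\{g(\tau)+\tilde Z(s),\tilde g(s)\}$, and likewise for $g'$. If the time $\tau+s$ contributes to $X$, then either $\tilde g'(s)\ge a-H$, or
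\[
\tilde Z'(s)+\big[g(\tau+s)\wedge H-g(\tau)\wedge H\big]\ge0 .
\]
The first alternative accounts for an expected time of at most $be^{-\alpha(a-H)}=o(1)$. The bracket is always at most $\tilde g(s)$. If $g(\tau)\in[A,H]$, it is at most $\max\{\tilde Z(s),\tilde g(s)-A\}$. Let
\[
I(A):=\int_0^\infty\PP\big(Z'(s)+\max\{Z(s),g(s)-A\}\ge0\big)\,ds.
\]
For $A\ge0$ the integrand is at most $\EE e^{\alpha(Z'(s)+g(s))/2}\le2e^{-\alpha^2s/8}$. So $I(0)<\infty$, and $I(A)\to\alpha^{-2}$ as $A\to\infty$.

If $\tau\le b$ and $g(\tau)\notin[A,H]$, then in some slot either $g'$ reaches $a-A$, or $g$ reaches $H$ and $g'$ reaches $a-H$. By Lemma~\ref{lem:height}(ii) this has probability at most $C_Abe^{-\alpha a}$. Therefore
\[
\EE X\le(I(A)+o(1))\,\PP(\tau\le b)+(I(0)+o(1))\,C_Abe^{-\alpha a}.
\]
The last term is $o(\EE X)$ because $H\to\infty$. Now let $A\to\infty$.
\end{proof}

\subsection{Lower bound}

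Call a trajectory \emph{calm} if $M\le\frac12\log t$ and $\rho\le t$. For the values of $t$ in Theorem~\ref{thm:tail}, a calm particle does not visit the core by time $t$.

\begin{proposition}\label{prop:slowlow}
$\PP(Q\text{ is calm and }T_{det}>t)\ge\exp(-(\kappa+o(1))L)$.
\end{proposition}
\begin{proof}
We first bound the displacement. Let $e^{\alpha y}=t$, and treat separately the slots in which $\hh$ exceeds $y$. With $\widehat M:=\max_{[0,1]}\hh$, we get
\begin{equation}\label{eq:disp}
\EE\Big(\int_0^te^{\hh(s)}ds\Big)^{1/2}\le\big(t\,\EE e^{\hh(0)\wedge y}\big)^{1/2}+\lceil t\rceil\,\EE\big[e^{\widehat M/2};\widehat M>y\big]\le Ct^{\frac1{2\alpha}}=o(L).
\end{equation}
By~\eqref{eq:sigma}, it follows that $\EE[\rho;M<R-1]=o(L)$.

Let $\mathcal A$ be the event that $\hh_Q\le H_0$ on $[0,t]$. Harris' inequality gives $\PP(\mathcal A)\ge(1-Ce^{-\alpha H_0})^{\lceil t\rceil}=e^{-o(L)}$. Together with~\eqref{eq:disp}, it also gives $\EE[\rho_Q\mid\mathcal A]=o(L)$.

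Let $\mathcal N$ be the set of trajectories adjacent to $Q$ at some time in $[0,t]$. Put $S:=\max_{[0,t]}(\hh'+\hh_Q\wedge H_0)$, with $\hh'$ independent of $Q$. On $\mathcal A$, a trajectory in $\mathcal N$ with comparison process $\hh'$ starts within distance $\rho+\rho_Q+\psi(S)$ of $0$. By~\eqref{eq:max} we have $\mu(M\ge R-1)=o(L)$. Using Harris' inequality for $\psi(S)$, we obtain
\[
\EE[\mu(\mathcal N)\mid\mathcal A]\le2\lambda\,\EE\psi(S)+o(L).
\]
Cover $[0,t]$ by $\lceil t/b\rceil$ intervals of length $b$, and apply Lemma~\ref{lem:hit}(i) to each. A union bound gives $\PP(e^{S/2}\ge zL)\le Cz^{-2\alpha}$ for all $z>0$. Harris' inequality gives, for fixed $z$,
\[
\PP(e^{S/2}<zL)\ge e^{-c_0z^{-2\alpha}}-o(1).
\]
Also $\psi(2\log(zL))=(1+o(1))zL$, because $L=o(n)$. Fatou's lemma and~\eqref{eq:const} now yield $\EE[\mu(\mathcal N)\mid\mathcal A]\le(\kappa+o(1))L$.

The same bound holds given $\mathcal A':=\mathcal A\cap\{\rho_Q\le L\}$, since $\PP(\mathcal A'\mid\mathcal A)\to1$. On $\mathcal A'$ the particle $Q$ is calm. By Jensen's inequality, the probability in the statement is at least $\PP(\mathcal A')\exp(-\EE[\mu(\mathcal N)\mid\mathcal A'])$.
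\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:slowup}
$\PP(T_{perc}>t)\le\exp(-(\kappa-o(1))L)$, and the same holds for $T_{det}$.
\end{proposition}
\begin{proof}
Fix a small $\eps>0$. Colour each particle red with probability $\eps$, and blue otherwise. The \emph{blocks} are the intervals $[(i-1)b,ib]$ with $1\le i\le t/b$. Let $k_0:=\min\{K,\lfloor\alpha^{-1}\log L\rfloor\}$. Since $\alpha<1$ and $L=o(n)$, we have $e^{k_0}=\omega(L)$.

\smallskip\noindent\emph{Step 1: paths to the core are rarely broken.}
Call a block \emph{bad} if, in one of its slots and for some $k_0\le k\le k^*\wedge K$, some $k$-arc meeting $\WW$ has no red guard. Call it \emph{good} otherwise. We claim that, with probability $1-e^{-\omega(L)}$, fewer than $Lb$ blocks are bad.

Let $m:=\lfloor e^{\alpha k_0}\rfloor\le L$. There are $O(\log t)$ values of $k$. So if $Lb$ blocks are bad, we can find one value of $k$ and $m$ slots, at least $b$ apart, each with a $k$-arc that meets $\WW$ and has no red guard. There are $t^{O(m)}$ choices of these data. Fix one, and let $A_1,\dots,A_m$ be the sets of guarding trajectories, in order of time. For $i<j$, the Markov property and Lemma~\ref{lem:height} give
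\[
\frac{\mu(A_i\cap A_j)}{\mu(A_i)}\le\sup_{s\ge b}\PP\big(\max\{k+3+Z(s),g(s)\}\ge k\big)\le e^{-cb}+e^{-\alpha k}\le\frac2m .
\]
By~\eqref{eq:cs}, $\mu(\bigcup_iA_i)\ge cme^{(1-\alpha)k_0}$. Since $e^{(1-\alpha)k_0}=\omega(\log t)$, the claim fails with probability at most
\[
t^{O(m)}\exp\big(-c\eps me^{(1-\alpha)k_0}\big)\le\exp(-c'e^{k_0})=e^{-\omega(L)}.
\]

\smallskip\noindent\emph{Step 2: $Q$ cannot avoid the heights below $H:=(1-\eps)H_0$.}
Let $z$ range over the finite set $\mathcal Z:=\eps\mathbb Z\cap(0,1/\eps]$, and put $a=a_z:=2\log(zL)$. By~\eqref{eq:const} there is $\eta=\eta(\eps)>0$ such that
\begin{equation}\label{eq:eta}
e^{\alpha(a-H)}\ge L^{1+\eta}.
\end{equation}
Let $g_i$ be the process $g$ built from the increments of the driving motion of $Q$ in the $i$th block. Define
\[
p_i(z):=\mathbf 1\Big\{\max_{[0,b]}g_i\le a\Big\}\;\PP\Big(\max_{[0,b]}(g'+g_i\wedge H)\ge a\ \Big|\ g_i\Big).
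\]
These variables are independent and identically distributed. By Lemma~\ref{lem:height}(ii) and~\eqref{eq:eta}, they are at most $CbL^{-1-\eta}$. The indicator lowers their mean by at most $Cbe^{-\alpha a}$. So Lemma~\ref{lem:hit}(ii) and~\eqref{eq:const} give $\sum_i\EE p_i(z)\ge(1-\eps-o(1))c_0z^{-2\alpha}$.

By Chernoff's bound, $\sum_ip_i(z)\ge(1-2\eps)c_0z^{-2\alpha}$ except with probability $\exp(-cL^{1+\eta}/b)$. Deleting $Lb$ terms changes this sum by $o(1)$. With Step 1 we conclude that, with probability $1-e^{-\omega(L)}$,
\begin{equation}\label{eq:good}
\sum_{i\text{ good}}p_i(z)\ge(1-3\eps)c_0z^{-2\alpha}\qquad\text{for all }z\in\mathcal Z.
\end{equation}

\smallskip\noindent\emph{Step 3: a blue particle makes the connection.}
Condition on $Q$ and on the red particles, and assume~\eqref{eq:good}. Call a trajectory \emph{useful} if, at some time in a good block, it has height at least $k_0$, is adjacent to $Q$, and is within distance $L/\eps$ of $Q$. If a blue particle is useful, then $T_{det}\le t$. If moreover the conclusions of Lemma~\ref{lem:window} hold, then $T_{perc}\le t$ by $(\ast)$.

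Take an independent pair $(Y',h')$, with block processes $g'_i$. Let $E_z$ be the event that $g'_i+g_i\wedge H$ reaches $a_z$ in some good block with $\max g_i\le a_z$. The $g_i'$ are independent, so $\PP(E_z)\ge1-\exp(-(1-3\eps)c_0z^{-2\alpha})$.

On $E_z$, apply Lemma~\ref{lem:height}(iii) at the first such time in that block. The error term is $O(b(L/n)^{4\alpha})$, which is $o(1)$ by our bound on $t$. Thus $h'\ge g'_i-o(1)$ and $h_Q\ge g_i-o(1)$ at that time. By~\eqref{eq:eta}, $h'\ge a-H-o(1)\ge k_0$. By Lemma~\ref{lem:geo}(ii), the trajectory $(x+Y',h')$ is useful for all $x$ in an arc of length $(2-o(1))zL$, whatever the displacements of the two particles.

The largest $z$ for which $E_z$ holds is at least $\eps\sum_z\mathbf 1_{E_z}$. Hence the number of useful blue particles is Poisson, with mean at least
\[
(2-o(1))(1-\eps)\lambda L\cdot\eps\sum_{z\in\mathcal Z}\big(1-e^{-(1-3\eps)c_0z^{-2\alpha}}\big).
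\]
By~\eqref{eq:const}, the coefficient of $L$ tends to $\kappa$ as $\eps\to0$.
\end{proof}

Propositions~\ref{prop:slowlow} and~\ref{prop:slowup} prove Theorem~\ref{thm:tail}(i).

\section{Fast angular movement}\label{sec:fast}

In this section $\beta<\frac12$ and $t$ is as in Theorem~\ref{thm:tail}(ii). Since $\uu t\to0$, the height of a particle that starts below $R-2$ changes by $o(1)$ in probability during $[0,t]$. In particular, its minimum and maximum converge jointly to one exponential variable $\xi$ of rate $\alpha$. Note that $\kappa=\lambda\sqrt{8/\pi}\;\EE e^{\beta\xi}$.

\subsection{The cost of a moving gap}

\begin{lemma}\label{lem:pascal}
Let $\eps\in(0,1)$, $\delta\in[0,1)$, $m\ge1/\eps$, and let $t_j:=t_0+j\Delta\ge0$ for $1\le j\le m$. Let $\mathcal J\subseteq\{1,\dots,m\}$ have at least $(1-\delta)m$ elements, and let $I_j$, $j\in\mathcal J$, be arbitrary arcs of length $\ell$. If $Y$ is a Brownian motion with a deterministic variance rate that is always at least $\sigma_0^2$, then
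\[
\EE\Big|\bigcup_{j\in\mathcal J}(I_j-Y(t_j))\Big|\ge\big(1-\sqrt{\delta+2\eps}\big)\Big(\sqrt{\frac\pi{8\sigma_0^2m\Delta}}+\frac1{\sqrt\eps\,m\ell}+\frac1N\Big)^{-1}.
\]
\end{lemma}
\begin{proof}
Remove from $\mathcal J$ the indices above $(1-\eps)m$. At least $(1-\delta-2\eps)m$ remain. Let $f_i$ be the integral over $x$ of the probability that $i$ is the first index in $\mathcal J$ with $x+Y(t_i)\in I_i$. It suffices to bound $\sum_if_i$ from below.

A normal law of variance $v$, wrapped around the circle, has density at most $(2\pi v)^{-1/2}+1/N$. Decomposing according to the first visit, we get for $j\in\mathcal J$
\[
\ell\le f_j+\ell\sum_{i<j}f_i\Big(\frac1{\sqrt{2\pi\sigma_0^2\Delta(j-i)}}+\frac1N\Big).
\]
Multiply by $(m-j)^{-1/2}$ and sum over $j\in\mathcal J$. Each weight is at most $(\eps m)^{-1/2}$, and their sum lies between $2\sqrt m(1-\sqrt{\delta+2\eps})$ and $2\sqrt m$. By convexity, $\sum_{i<j<m}((j-i)(m-j))^{-1/2}\le\pi$. Therefore
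\[
2\ell\sqrt m\big(1-\sqrt{\delta+2\eps}\big)\le\Big(\frac1{\sqrt{\eps m}}+\frac{\pi\ell}{\sqrt{2\pi\sigma_0^2\Delta}}+\frac{2\ell\sqrt m}N\Big)\sum_if_i.\qedhere
\]
\end{proof}

We always apply this lemma conditionally on the height process, with $\sigma_0:=\exp(\beta\min_{[0,t]}h)$.

\begin{proposition}\label{prop:fastdet}
Both $\PP(T_{det}>t)$ and $\PP(Q\text{ is calm and }T_{det}>t)$ equal $e^{-(\kappa+o(1))\sqrt t}$.
\end{proposition}
\begin{proof}
For the upper bound, condition on $Q$. Apply Lemma~\ref{lem:pascal} with $\Delta=\ell=1$, $m=\lfloor t\rfloor$ and $\delta=0$ to the arcs centred at $Q$. Average over the heights using Fatou's lemma, and let $\eps\to0$.

For the lower bound, $Q$ has $M\le2$ and $\rho\le t^{1/3}$ with probability $\exp(-O(t^{1/3}))$. A standard Brownian motion has expected range $\sqrt{8t/\pi}$ on $[0,t]$. So the trajectories adjacent to such a $Q$ have measure at most
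\[
\lambda\sqrt{8t/\pi}\;\EE[\sigma(M);M<R-1]+C\big(t^{1/3}+\EE e^{M/2}\big)+\mu(M\ge R-1).
\]
By~\eqref{eq:sigma} and~\eqref{eq:max}, this equals $(\kappa+o(1))\sqrt t$.
\end{proof}

Lemma~\ref{lem:pascal} keeps its sharp constant when only $o(\sqrt t/\log t)$ times are inspected. We can therefore afford a union bound over all locations of the gaps. Given a class of particles and a partition of the circle into equal arcs, call an integer time in $[1,t]$ \emph{full} if every arc meeting $\WW$ then contains a particle of the class.

\begin{lemma}\label{lem:full}
\begin{enumerate}[(i)]
\item For every small $\eps>0$ there is a constant $k_1$ with the following property. Take the class of particles with $M\le k_1$, and arcs of length $\Theta(\log^3t)$. Then at least $\eps t/2$ times are full, except with probability $\exp(-(1-4\sqrt\eps)\kappa\sqrt t)$.
\item Let $k$ be the least integer with $e^{(1-\alpha)k}\ge C_1\log t$, where $C_1$ is a large constant. Colour each particle red with probability $\frac12$. Take the class of red particles whose height stays in $[k,k+3]$ during $[0,t]$, and the $k$-arcs. Then at least $t/20$ times are full, except with probability $\exp(-ce^{(\beta-\alpha)k}\sqrt t)$.
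\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=o(t)$ be a positive integer and $m:=\lfloor t/\Delta\rfloor$. Suppose fewer than $\eps m\Delta$ times are full. Then some residue class modulo $\Delta$ contains at least $(1-\eps)m$ times in $[1,m\Delta]$ that are not full. There are $t^{O(m)}$ ways to choose these times and an empty arc for each. For a fixed choice, Lemma~\ref{lem:pascal} with $\delta=\eps$ bounds from below the measure of the trajectories that must be absent.

In (i) take $\Delta:=\lceil\sqrt t\log^2t\rceil$. Then $m\log t=o(\sqrt t)$, while $m\ell=\omega(\sqrt t)$. The measure is at least $(1-2\sqrt\eps)\lambda\sqrt{8t/\pi}\;\EE[e^{\beta\xi};\xi<k_1]$. For large $k_1$ this exceeds $(1-3\sqrt\eps)\kappa\sqrt t$.

In (ii) take $\eps:=\frac1{16}$ and $\Delta:=\lceil e^{(1-\beta)k}\sqrt t\rceil$, so that $me^k=\Theta(e^{\beta k}\sqrt t)=o(N)$. The measure is at least $ce^{(\beta-\alpha)k}\sqrt t\ge c'me^{(1-\alpha)k}$, where $c,c'$ do not depend on $C_1$. For large $C_1$ this absorbs the factor $t^{O(m)}$.
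\end{proof}

\subsection{The percolation time}

\begin{proof}[Proof of Theorem~\ref{thm:tail}(ii)]
By Proposition~\ref{prop:fastdet} only $T_{perc}$ remains. If $e^{(1-\alpha)k}=\Theta(\log t)$, then the claimed exponent is $\Theta(e^{(\beta-\alpha)k}\sqrt t)$.

\smallskip\noindent\emph{Upper bound.}
Take $k$ and the colouring from Lemma~\ref{lem:full}(ii), and call the other particles blue. Condition on $Q$ and on the red particles, and assume that $t/20$ times are full. Apply Lemma~\ref{lem:pascal} to the arcs of length $1$ centred at $Q$ at the full times, with $\Delta=1$, $\delta=\frac{19}{20}$ and $\eps=\frac1{80}$. Except with probability $\exp(-ce^{(\beta-\alpha)k}\sqrt t)$, a blue particle of height at least $k$ is within distance $\frac12$ of $Q$ at some full time.

At a full time, all particles in $\WW$ of height at least $k$ lie in one component, by Lemma~\ref{lem:geo}(ii). If $k^*\le K$, this is the giant component by Lemma~\ref{lem:window}(i). If $k^*>K$, then $\WW$ is the whole circle, and it suffices that some particle stays in the core during $[0,t]$. That fails with probability at most $\exp(-cn^{1-\alpha})=e^{-\omega(\sqrt t)}$. Lemma~\ref{lem:window}(ii) now gives $T_{perc}\le t$.

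\smallskip\noindent\emph{Lower bound.}
Define $k$ by $e^{(1-\alpha)k}=c_1\log t$, with $c_1$ small. Call a particle \emph{tall} if $M>k$, and \emph{short} otherwise. Consider three independent events.
\begin{itemize}
\item[$\mathcal A_1$:] $Q$ has $M\le2$ and $\rho\le\sqrt t$.
\item[$\mathcal A_2$:] No tall particle comes within distance $3\sqrt t+2e^{(M+k)/2}$ of $0$ during $[0,t]$.
\item[$\mathcal A_3$:] In every slot, truncated at time $t$, the short particles have a cut in $[2\sqrt t,3\sqrt t]$ and a cut in $[-3\sqrt t,-2\sqrt t]$.
\end{itemize}
On their intersection, the component of $Q$ always lies between two cuts and contains no tall particle. Hence $T_{perc}>t$.

Clearly $\PP(\mathcal A_1)\ge c$. By~\eqref{eq:sigma} and~\eqref{eq:max},
\[
-\log\PP(\mathcal A_2)\le C\,\EE\big[\sqrt t\,e^{\beta M}+e^{(M+k)/2};M>k\big]+o(1)\le Ce^{(\beta-\alpha)k}\sqrt t.
\]
It remains to show that $\PP(\mathcal A_3)\to1$. Fix a slot and one of the two intervals, and choose in it $\lfloor t^{1/4}\rfloor$ points $y$ spaced $t^{1/4}$ apart. The short trajectories that prevent $y$ from being a cut have measure at most $C\,\EE[e^M;M\le k]\le Ce^{(1-\alpha)k}\le\frac18\log t$. Among them, those that begin the slot at distance at least $t^{1/4}/2$ from $y$ have measure at most $\exp(-t^{1/4})$, because their variance rate is polylogarithmic in $t$. The remaining ones form disjoint sets for different $y$. So the probability that no $y$ is a cut is at most
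\[
(1-t^{-1/8})^{\lfloor t^{1/4}\rfloor}+t^{1/4}\exp(-t^{1/4})=o(1/t).\qedhere
\]
\end{proof}

\subsection{Carrying a message to the core}

Let $T_{core}$ be the first time at which a message started by $Q$ is held by a particle in the core. For every $\beta$ we have $T_{core}\le T_{perc}$. We now show that $T_{core}$ has the same tail exponent as $T_{det}$, although $T_{perc}$ does not.

\begin{proposition}\label{prop:core}
If $t\to\infty$ and $t\le\log^3n$, then $\PP(T_{core}>t)\le\exp(-(\kappa-o(1))\sqrt t)$.
\end{proposition}
\begin{proof}
Fix $\eps$ and $k_1$ as in Lemma~\ref{lem:full}(i). Put
\[
\gamma:=\tfrac{1-\alpha}4,\qquad k:=\lceil\tfrac14\log t\rceil,\qquad\ell:=\lceil\log^3t\rceil,\qquad m:=\lceil t^{\frac12-\frac\gamma2}\rceil,\qquad V:=t^{\frac12+\frac\gamma4}.
\]
A particle other than $Q$ is \emph{low} if $M\le k_1$. It is a \emph{relay} if its height stays in $[k,k^*+3]$ during $[0,t]$. A $k$-arc meeting $\WW$ is \emph{defective} if it contains no relay at some integer time in $[0,t]$.

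\smallskip\noindent\emph{Step 1: the environment.}
Consider the following events.
\begin{enumerate}[(a)]
\item At $\eps t/2$ or more integer times in $[1,t]$, every interval of length $2\ell$ in $\WW$ contains a low particle.
\item Fewer than $m$ arcs are defective.
\item Each $k$-arc meeting $\WW$ is visited by at most $V$ low particles during $[0,t]$.
\item Some relay $G$ stays in $[e^{k^*},3e^{k^*}]$, at height at least $k^*$, during $[0,t]$.
\item No low particle or relay has $\rho\ge N/4$.
\end{enumerate}
By Lemma~\ref{lem:full}(i), (a) fails with probability at most $\exp(-(1-4\sqrt\eps)\kappa\sqrt t)$. We claim that the others fail with probability $e^{-\omega(\sqrt t)}$. For (c), each count is Poisson with mean $O(\sqrt t)$. For (d), the trajectories in question have measure at least $ce^{(1-\alpha)k^*}\ge ct^2$. For (e), use a Gaussian tail bound.

For (b), fix $m$ distinct $k$-arcs meeting $\WW$, numbered from left to right, and an integer time for each. There are $t^{O(m)}$ choices. Let $A_i$ be the set of relay trajectories that lie in the $i$th arc at its time. These sets have a common measure $\mu_0\ge ct^\gamma$. A centred normal law on the circle has density at most $C/d$ at distance $d$ from $0$, whatever its variance. Hence $\mu(A_i\cap A_j)\le C\mu_0/|i-j|$ for $i\ne j$. By~\eqref{eq:cs},
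\[
\mu\Big(\bigcup_iA_i\Big)\ge\frac{cm\mu_0}{\log t}\ge t^{\frac12+\frac\gamma3},
\]
which proves the claim.

From now on suppose that (a)--(e) and the conclusions of Lemma~\ref{lem:window} hold, and that $T_{core}>t$. Then $Q$ stays within distance $2e^{k^*}$ of $0$. Moreover $G$ is always in the giant component, so it does not receive the message by time $t$.

\smallskip\noindent\emph{Step 2: a slower spreading rule.}
Lift the trajectories to $\mathbb R$, with initial positions in $[-N/2,N/2)$. By (e), this does not change which low particles and relays are in $\WW$. Keep only $Q$, the low particles and the relays. Pass the message only between particles at the same position, or between relays at distance at most $e^k/2$. Both kinds of pairs are adjacent. Call a particle \emph{informed} once it has received the message under this rule, and let $F(s)$ be the position of the rightmost informed particle.

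As long as a relay $z$ is uninformed, all informed particles lie strictly on one side of it. Indeed, an informed particle cannot cross $z$ without informing it. Nor can the message pass between two relays on opposite sides of $z$, since $z$ would be within distance $e^k/2$ of the sender. Taking $z=G$ shows that $-2e^{k^*}\le F(s)\le3e^{k^*}$. At an integer time $s$ there are two cases.
\begin{itemize}
\item No relay is informed. Then the informed particles span an interval without relays. By (b) and (c), at most $(m+2)V$ low particles are informed.
\item Some relay is informed. Then the last relay at or to the left of $F(s)$ is informed, and the first relay to the right of $F(s)$ is not. These two are more than $e^k/2$ apart, so $F(s)$ is within distance $e^k/2$ of a defective arc.
\end{itemize}

\smallskip\noindent\emph{Step 3: trials.}
At an integer time $s\le t-\ell^2$, suppose that no trial is running and that there are low particles $u,v$ with
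\[
F(s)-2\ell\le x_u(s)\le F(s)<x_v(s)\le F(s)+2\ell .
\]
Choose such a pair and start a trial of duration $\ell^2$. It \emph{succeeds} if $u$ and $v$ meet during it. The particle $v$ is uninformed at the start, and an informed particle then lies in $[x_u(s),x_v(s))$. By the time $u$ and $v$ meet, that particle has met one of them. So a success informs $v$, and different successes inform different particles.

The trials are defined without reference to (a)--(e). Condition on $Q$ and on all heights, and reveal the positions in order of time. All variance rates are at least $1$, so each trial succeeds with conditional probability at least some $c>0$. Let $q:=\lceil t/\log^7t\rceil$. The probability that $q$ trials take place and fewer than $cq/2$ of the first $q$ succeed is at most $e^{-c'q}$.

Under our assumptions this event occurs. By (a), at least $\eps t/(2\ell^2)-2\ge q$ trials take place. Among the trials that start in the first case of Step 2, at most $(m+2)V+1$ succeed. In the second case, $v$ starts the trial within distance $e^k$ of a defective arc. By (b) and (c) there are $O(mV)$ such particles. So there are $O(mV)=O(t^{1-\gamma/4})=o(q)$ successes in all.

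Hence $\PP(T_{core}>t)\le\exp(-(1-4\sqrt\eps)\kappa\sqrt t)+e^{-\omega(\sqrt t)}$, and $\eps$ is arbitrary.
\end{proof}

\section{Broadcast with a giant component}\label{sec:bc}

Let $\Lambda(t):=\kappa(t\log t)^{1/(2\alpha)}$ if $\beta\ge\frac12$, and $\Lambda(t):=\kappa\sqrt t$ otherwise. Put $t_*:=T_*/\uu$, so that $\Lambda(t_*)\sim\log n$. Fix a small $\eps>0$ and let $t_\pm:=(1\pm\eps)t_*$. There is $\eta>0$ such that
\[
\Lambda(t_-)\le(1-\eta)\log n,\qquad\Lambda(t_+)\ge(1+\eta)\log n.
\]

\begin{lemma}\label{lem:iso}
With high probability, at least two particles are isolated throughout $[0,t_-]$.
\end{lemma}
\begin{proof}
Let $t:=t_-$. Divide the circle into $\lfloor n^{1-\eta/2}\rfloor$ equal arcs. Call an arc \emph{promising} if a calm particle starts within distance $\frac14$ of its centre and, during $[0,t]$, is never adjacent to another particle that started in the same arc. Such a particle is unique, since two of them would be adjacent at time $0$.

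The arcs are promising independently. By the Mecke formula and Propositions~\ref{prop:slowlow} and~\ref{prop:fastdet}, each is promising with probability at least $\frac\lambda2e^{-(1+o(1))\Lambda(t)}\ge n^{-1+3\eta/4}$. So the number $X$ of promising arcs satisfies $\EE X\to\infty$, and $X/\EE X\to1$ in probability.

A trajectory that is adjacent to a given calm one starts within distance $U:=t+\rho+2\sqrt t\,e^{M/2}$ of its starting point. Fix $p\in(1,2\alpha)$. By~\eqref{eq:sigma} and~\eqref{eq:max}, $\EE[U^p;M<R-1]\le t^{O(1)}$. Hence the trajectories from other arcs that are adjacent to the calm particle have measure at most
\[
2\lambda\,\EE\big[U;\,U\ge cn^{\eta/2},\,M<R-1\big]+\mu(M\ge R-1)=o(1).
\]
These trajectories are independent of those that start in the arc. So the expected number of promising arcs whose particle is not isolated is $o(\EE X)$. Markov's inequality finishes the proof.
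\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bc}]
By Lemma~\ref{lem:iso}, with high probability every source has $T_{bc}\ge t_-$. By stationarity, there are also two particles isolated throughout $[t_-,2t_-]$. Choose $v$ isolated on $[0,t_-]$ and $v'\ne v$ isolated on $[t_-,2t_-]$. Then $v$ does not reach $v'$ by time $2t_-$.

For the upper bounds, Propositions~\ref{prop:slowup} and~\ref{prop:core} give $\PP(T_{core}>t_+)=o(1/n)$ and $\PP(T_{core}>\eps t_*)=o(1)$. By the Mecke formula, with high probability the messages of all particles reach the core by time $t_+$, and those of all but $o(n)$ particles do so by time $\eps t_*$.

Now reverse time. For each deterministic $s$, with high probability every particle is reached during $[s,s+t_+]$ by a journey that starts in the core. We use this for $s=\eps t_*$ and $s=t_+$.

Finally, with high probability, in each slot up to time $2t_++1$ some particle stays in the core. The core is a clique, so a message that has entered it is held by every particle that is in the core at a later time. Thus all but $o(n)$ sources have $T_{bc}\le\eps t_*+t_+$, and all sources have $T_{bc}\le2t_+$.
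\end{proof}

\section{Broadcast without a giant component}\label{sec:sub}

Let $\alpha>1$. In our time units, Theorem~\ref{thm:sub} states that
\[
T_{bc}(u)=n^{o(1)}\min\{n,\,n^{2\alpha-2}/\uu\}.
\]
Since now $\EE e^h\le C$, Doob's inequality and~\eqref{eq:sigma} give
\begin{equation}\label{eq:doob}
\EE[\rho^2;M<R-1]\le Ct .
\end{equation}

\subsection{Lower bound}\label{sec:sublower}

The position of a journey at a given moment is that of its current particle. Let $p(x,t)$ be the probability that, during $[0,t]$, some journey goes from distance at most $x$ from $0$ to distance at least $2x$.

\begin{lemma}\label{lem:rec}
Let $1<\alpha'<\alpha$, and let $B\ge60$ be a multiple of $10$. If $1\le x\le N/(100B)$ and $1\le t'\le Bt/40$, then
\[
p(Bx,t')\le C_B\big(p(x,t)^2+t'/x+(1+\uu t')x^{2-2\alpha'}\big).
\]
\end{lemma}
\begin{proof}
We discard two events concerning $[0,t']$. The first is that some particle, starting at distance $d$ from $0$, moves by more than $(x+d)/(100B)$. By~\eqref{eq:max},~\eqref{eq:doob} and Chebyshev's inequality, this has probability at most $C_Bt'/x$. Otherwise, every particle that visits $[-3Bx,3Bx]$ starts in $[-4Bx,4Bx]$ and moves by at most $x/20$.

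The second is that, outside the first event, an edge of length at least $x/2$ has an endpoint in $[-2Bx,2Bx]$. If the other endpoint started at distance $d$ from $0$, this edge has length at least $c_B(x+d)$. By Lemma~\ref{lem:height}(ii), applied to each unit of original time, the sum of two independent heights reaches $a$ with probability at most $C(1+\uu t')e^{-\alpha'a}$. By Lemma~\ref{lem:geo}(i), the expected number of pairs that could form such an edge is at most
\[
C_Bx(1+\uu t')\int_0^\infty(x+d)^{-2\alpha'}\,\mathrm dd\le C_B(1+\uu t')x^{2-2\alpha'}.
\]

Suppose neither event occurs, and follow a journey from $[-Bx,Bx]$ until it first reaches distance $2Bx$, say on the right. Its jumps are shorter than $x/2$. Let $y_i:=Bx+10ix$ for $1\le i<B/10$. The $i$th \emph{piece} of the journey runs from its first visit to $[y_i-x,y_i+x]$ until it is next at distance at least $2x$ from $y_i$. The pieces follow one another in time, and the $i$th uses only particles that started within distance $3x$ of $y_i$.

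At most $B/20$ pieces last longer than $t/2$. So at least two pieces are each contained in a time interval $[jt/2,jt/2+t]$ with $0\le j\le B/20$. For given $i$ and $j$, the particles starting within distance $3x$ of $y_i$ produce such a piece with probability at most $p(x,t)$. These events are independent for different $i$, and a union bound finishes the proof.
\end{proof}

To start the recursion, we show that $p(x_0,1)\to0$ for $x_0:=\log n$. Take $t=1$, and ignore particles with $M\ge R-1$, as~\eqref{eq:max} allows. The variable $U:=\rho+2e^M$ has a bounded moment of some order greater than $1$. A point $y$ is a cut if no particle starts within its own distance $U$ of $y$.

Choose $\lfloor\log x_0\rfloor$ points in $(x_0,2x_0)$, spaced $\sqrt{x_0}$ apart. The probability that one of them is spoiled by a particle with $U\ge\sqrt{x_0}/2$ is $O(x_0^{-c}\log x_0)$. The other particles spoil the points independently, each with probability at most $1-c$. So with high probability there is a cut in $(x_0,2x_0)$, and likewise in $(-2x_0,-x_0)$. No journey crosses a cut, so $p(x_0,1)\to0$.

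Now fix a small $\eps>0$. Let $\gamma:=\min\{1,2\alpha-2\}-\eps>0$ and $\alpha':=\alpha-\eps/4$. Choose $B$ with $B^{1-\eps}\le B/40$, and put
\[
x_j:=B^jx_0,\qquad t_j:=\min\{B^{(1-\eps)j},\,x_j^\gamma/\uu\},\qquad p_j:=p(x_j,t_j).
\]
Then $t_0=1$ and $t_{j+1}\le Bt_j/40$. Lemma~\ref{lem:rec} gives $p_{j+1}\le C(p_j^2+x_j^{-\eps/2})$ as long as $x_{j+1}\le N/100$. By induction, $p_j=o(1)$ uniformly in this range.

Take the last such $j$, and cover the circle by $O(1)$ arcs of length $2x_j$. With high probability, no journey moves by more than $3x_j\le3N/100$ during $[0,t_j]$. Also with high probability, every arc of length $N/4$ contains a particle at time $t_j$. Hence every source has
\[
T_{bc}(u)\ge t_j\ge n^{-2\eps}\min\{n,\,n^{2\alpha-2}/\uu\}.
\]

\subsection{Upper bound}\label{sec:subupper}

Fix a large integer $J$, and put $w:=N^{1/J}$, $\Delta:=\lceil w^{3/2}\rceil$ and $\ell:=\lceil\log^2n\rceil$. An event holds \emph{with overwhelming probability} if it fails with probability $n^{-\omega(1)}$. In this subsection $s,s'$ range over the integers up to a fixed large power of $n$. We can therefore take union bounds over times, particles and arcs of a grid.

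Let $y:=2\log(4\ell)$. By Lemma~\ref{lem:geo}(ii), a particle of height at least $y$ is adjacent to every particle within distance $2\ell$.

\begin{lemma}\label{lem:local}
With overwhelming probability, for all $s$, any two particles that stay in a common arc of length $9w$ during $[s,s+\Delta]$ reach each other in this time interval.
\end{lemma}
\begin{proof}
Two particles at distance at most $\ell$, of any heights, become adjacent within time $\ell^2$ with probability $n^{-o(1)}$. Indeed, if $\beta<\frac12$ their variance rates are at least $1$, so they meet with probability at least $c$. If $\beta\ge\frac12$, one of them reaches height $y$ within unit time with probability at least $e^{-O(y^2)}$. At the first such moment, given the heights, their relative displacement is normal with variance $O(\ell^2)$. So it is at most $\ell$ with probability at least $c$.

Fix $s$, an arc $I$ of length $10w$ from a grid of mesh at most $w$, and a sender $u$. With overwhelming probability, consecutive particles are at most $\ell$ apart at all integer times considered. By~\eqref{eq:max} and~\eqref{eq:doob}, with overwhelming probability at most $Cw$ particles visit $I$ during $[s,s+\Delta]$.

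Every $\ell^2$ time units, choose if possible an informed and an uninformed particle in $I$ at distance at most $\ell$. Call this trial a success if they become adjacent within time $\ell^2$. Suppose $u$ and $v$ stay in $I$ and $v$ remains uninformed. Then all $\lfloor\Delta/\ell^2\rfloor$ trials take place, but at most $Cw$ succeed, since each success informs a new visitor of $I$. Each trial succeeds with conditional probability $n^{-o(1)}$, so this has probability $n^{-\omega(1)}$.
\end{proof}

Let $\mathcal R(d,\tau)$ be the following statement: for all particles $u,v$ and all $s,s'$ with $s'-s\ge\tau$, if $x_u(s)$ and $x_v(s')$ are at distance at most $d$, then $u$ reaches $v$ during $[s,s']$.

\begin{lemma}\label{lem:linear}
With overwhelming probability, $\mathcal R(d,(d+4)\Delta)$ holds for all $d\ge0$.
\end{lemma}
\begin{proof}
Call a particle \emph{$s$-steady} if it stays within distance $w$ of its position at time $s$ during $[s,s+4\Delta]$. By~\eqref{eq:max} and~\eqref{eq:doob}, at any given time the positions of the $s$-steady particles form a uniform Poisson process of intensity at least $\lambda/2$. So with overwhelming probability, for every $s$, each point is within distance $\ell$ of an $s$-steady particle at time $s$.

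We claim that during $[s,s+\Delta]$, every $u$ reaches a particle that stays within distance $4w$ of $x_u(s)$ during $[s,s+4\Delta]$. With overwhelming probability, $u$ moves by at most $w$ until its height is at least $y$ or the time is $s+\Delta$. If its height stays below $y$, apply Lemma~\ref{lem:local} to $u$ and a nearby $s$-steady particle. Otherwise consider the first moment at which its height is at least $y$. This moment depends only on the trajectory of $u$. By the Mecke formula, with overwhelming probability an $s$-steady particle is then within distance $\ell$ of $u$, and hence adjacent to it. This proves the claim, and its time reversal holds as well.

Given $u,v,s,s'$, choose integers $s+\Delta=s_0<\dots<s_m=s'-\Delta$ with gaps in $[\Delta,2\Delta]$ and $m\ge d$. Choose positions $x_u(s)=y_0,\dots,y_m=x_v(s')$ with steps of length at most $1$. Let $u_0$ and $u_m$ be the particles given by the claim and by its reversal. For $0<i<m$, let $u_i$ be an $s_{i-1}$-steady particle within distance $\ell$ of $y_i$ at time $s_{i-1}$. During $[s_{i-1},s_i]$, the particles $u_{i-1}$ and $u_i$ stay in an arc of length $9w$. By Lemma~\ref{lem:local} the message passes along this chain.
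\end{proof}

Taking $d=N$ gives $T_{bc}(u)\le n^{1+O(1/J)}$ for all $u$. It remains to use long edges. Put $d_j:=w^j$, so that $d_J=N$. For $2\le j<J$, divide the circle into equal arcs of length between $d_j/2$ and $d_j$.

\begin{lemma}\label{lem:bridge}
There is an integer $D\le n^{2\alpha-2+O(1/J)}/\uu$ such that the following holds with overwhelming probability. For all $2\le j<J$, all $s$, and all arcs $I,I'$ of the $j$th partition at distance at most $d_{j+1}$, there is an integer time in $[s,s+D]$ at which a particle in $I$ is equal or adjacent to a particle in $I'$.
\end{lemma}
\begin{proof}
Let $h_1:=\alpha^{-1}\log(d_j/w)$ and $h_2:=2\log(4d_{j+1})-h_1$. Both lie in $[0,R-1]$. The expected number of particles in $I$ of height at least $h_1$ is at least $cw$. So with overwhelming probability there is one at every integer time. By Lemma~\ref{lem:geo}(ii), it is adjacent to any other particle in $I'$ of height at least $h_2$.

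Take $m:=\lceil we^{\alpha h_2}/d_j\rceil\le Cw^{2\alpha+2}d_j^{2\alpha-2}$ times starting from $s$, spaced $\lceil\ell/\uu\rceil$ apart. Let $A_i$ be the set of trajectories that lie in $I'$, at height at least $h_2$, at the $i$th time. These sets have a common measure of order $d_je^{-\alpha h_2}$. Since $\ell=\omega(R)$, Lemma~\ref{lem:height} gives $\mu(A_i\cap A_{i'})\le2e^{-\alpha h_2}\mu(A_i)$ for $i<i'$. As $me^{-\alpha h_2}\le2$, inequality~\eqref{eq:cs} yields $\mu(\bigcup_iA_i)\ge cw$. So we may take for $D$ the largest value of $m\lceil\ell/\uu\rceil$.
\end{proof}

On the event of Lemma~\ref{lem:bridge}, and for integer $\tau$, the statement $\mathcal R(d_j,\tau)$ implies $\mathcal R(d_{j+1},2\tau+D)$. To see this, take the arcs containing $x_u(s)$ and $x_v(s')$. They are joined at some integer time in $[s+\tau,s+\tau+D]$, and $\mathcal R(d_j,\tau)$ applies before and after that time.

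Start from Lemma~\ref{lem:linear} with $d=w^2$, and iterate until $d_J=N$. This gives, for all $u$,
\[
T_{bc}(u)\le2^J(Cw^{7/2}+D)\le n^{2\alpha-2+O(1/J)}/\uu .
\]
Since $J$ is arbitrary, Theorem~\ref{thm:sub} follows.\qed

\section{Conclusion and outlook}\label{sec:end}

We determined the broadcast time of the mobile hyperbolic graph for every $\beta$: asymptotically when $\frac12<\alpha<1$, and up to a factor $n^{o(1)}$ when $\alpha>1$. The boundary case $\alpha=1$ is not covered. There the existence of a giant component depends on $\nu$~\cite{BFM,FM}, and we expect the order of the broadcast time to depend on $\nu$ as well. It also remains to identify the factor $n^{o(1)}$ in Theorem~\ref{thm:sub}, and to decide whether the percolation exponent in Theorem~\ref{thm:tail}(ii) has a limiting constant. Finally, for $\beta<\frac12$ our tail bounds stop before the radii begin to change. This suffices for broadcasting, but the results of~\cite{KLM} suggest further regimes for the percolation time beyond that point.

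\begin{thebibliography}{99}\small
\bibitem{BMW} J.~van den Berg, R.~Meester and D.~G.~White. Dynamic Boolean models. \emph{Stochastic Process. Appl.} 69, 1997.
\bibitem{Bis} M.~Biskup. On the scaling of the chemical distance in long-range percolation models. \emph{Ann. Probab.} 32, 2004.
\bibitem{BFM} M.~Bode, N.~Fountoulakis and T.~M\"uller. On the largest component of a hyperbolic model of complex networks. \emph{Electron. J. Combin.} 22, 2015.
\bibitem{BMB} A.~J.~Bray, S.~N.~Majumdar and R.~A.~Blythe. Formal solution of a class of reaction-diffusion models: reduction to a single-particle problem. \emph{Phys. Rev. E} 67, 2003.
\bibitem{CD} S.~Chatterjee and P.~S.~Dey. Multiple phase transitions in long-range first-passage percolation on square lattices. \emph{Comm. Pure Appl. Math.} 69, 2016.
\bibitem{DGRS} A.~Drewitz, J.~G\"artner, A.~F.~Ram\'irez and R.~Sun. Survival probability of a random walk among a Poisson system of moving traps. arXiv:1010.3958.
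\bibitem{FM} N.~Fountoulakis and T.~M\"uller. Law of large numbers for the largest component in a hyperbolic model of complex networks. \emph{Ann. Appl. Probab.} 28, 2018.
\bibitem{Gou} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36, 2008.
\bibitem{GG} P.~Gracar and A.~Grauer. Geometric scale-free random graphs on mobile vertices: broadcast and percolation times. arXiv:2404.15124.
\bibitem{GPP} L.~Gugelmann, K.~Panagiotou and U.~Peter. Random hyperbolic graphs: degree sequence and clustering. In \emph{ICALP}, 2012.
\bibitem{KS} H.~Kesten and V.~Sidoravicius. The spread of a rumor or infection in a moving population. \emph{Ann. Probab.} 33, 2005.
\bibitem{KLM} M.~Kiwi, A.~Linker and D.~Mitsche. Tail bounds for detection times in mobile hyperbolic graphs. arXiv:2203.00209.
\bibitem{KPKVB} D.~Krioukov, F.~Papadopoulos, M.~Kitsak, A.~Vahdat and M.~Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82, 2010.
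\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{MOBC} M.~Moreau, G.~Oshanin, O.~B\'enichou and M.~Coppey. Pascal principle for diffusion-controlled trapping reactions. \emph{Phys. Rev. E} 67, 2003.
\bibitem{PSSS} Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer. Mobile geometric graphs: detection, coverage and percolation. \emph{Probab. Theory Related Fields} 156, 2013.
\bibitem{PPPU} A.~Pettarin, A.~Pietracaprina, G.~Pucci and E.~Upfal. Tight bounds on information dissemination in sparse mobile networks. arXiv:1101.4609.
\bibitem{SDH} E.~Srinivasan, S.~Dhara and H.~Honnappa. Giants in motion: dynamic percolation and broadcasting in interacting mobile geometric graphs. arXiv:2612.13635.
\end{thebibliography}

\end{document}
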